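\documentclass[reqno]{amsart}

\usepackage{a4wide}
\usepackage{mathrsfs}
\usepackage{mathtools}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}
\usepackage[colorlinks,citecolor=green,linkcolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\Der}{{\rm Der}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\lip}{{\rm lip}}
\renewcommand{\div}{{\rm div}}
\newcommand{\fr}{\penalty-20\null\hfill\(\blacksquare\)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[An elementary proof of \(H=W\) on extended metric-measure spaces]
{An elementary proof of \(H=W\) \\ on extended metric-measure spaces}
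\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Pasqualetto and Taipalus proved that, on every extended metric-topological measure space and for every
\(p\in(1,\infty)\), the Sobolev space \(H^{1,p}\) obtained by relaxation equals the Sobolev space \(W^{1,p}\)
obtained by integrating by parts against derivations, with the same minimal gradients. We give a short and
self-contained proof of this theorem, which has two steps:
\begin{itemize}
\item A Hahn--Banach extension builds derivations with prescribed divergence and prescribed pointwise bound
directly from the asymptotic slope.
\item A Hahn--Banach separation in \(L^p\times L^p\) then identifies all the relaxed slopes of a function.
\end{itemize}
We use no normed modules, no Fenchel conjugates, no ultralimits and no prior Sobolev calculus. The existence
of the minimal relaxed slope and the integral representation of the Cheeger energy come out of the proof.
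\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{General overview}
A Sobolev space over a nonsmooth space can be defined without reference to curves in at least two ways:
\begin{itemize}
\item[\(\rm A)\)] One approximates by Lipschitz functions whose slopes stay bounded in \(L^p\). This leads to the
space \(H^{1,p}\), which goes back to Cheeger \cite{Cheeger} and to Ambrosio, Gigli and Savar\'e \cite{AGS}.
\item[\(\rm B)\)] One asks for an integration-by-parts formula, in which derivations in the spirit of Weaver
\cite{Weaver} replace vector fields. This leads to the space \(W^{1,p}\) of Di Marino \cite{DiMarino}.
\end{itemize}
Di Marino showed that A) and B) agree on complete separable metric measure spaces; see also \cite{AILP1}.
Approach A) was carried over to \emph{extended metric-topological measure spaces} \(\X=(X,\tau,\sfd,\mm)\) by
Ambrosio, Erbar and Savar\'e \cite{AES,Savare}. This class contains non-complete metric spaces as well as abstract
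Wiener spaces. Pasqualetto and Taipalus then developed B) in the same generality, and proved in
\cite[Theorem 5.4]{PT} that for every such \(\X\) and every \(p\in(1,\infty)\)
\begin{equation}\label{eq:intro}
H^{1,p}(\X)=W^{1,p}(\X),\qquad|Df|_H=|Df|\quad\text{ for all }f\in W^{1,p}(\X).
\end{equation}
The purpose of this note is to prove \eqref{eq:intro}, under the same assumptions, from the definitions and from
textbook functional analysis. The result is Theorem \ref{thm:H=W} below.

\subsection{Strategy of the proof}
The difficulty in \eqref{eq:intro} is to produce enough derivations. In \cite{PT} they are obtained from the Sobolev
calculus of \(H^{1,p}(\X)\), through the following chain of results:
\begin{itemize}
\item the existence of minimal relaxed slopes and their calculus rules \cite{Savare};
\item the construction of Gigli's cotangent module, the Leibniz rule for its differential, and the identification of
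its module dual with its Banach dual \cite{Gigli};
\item the Fenchel--Moreau theorem, and a formula from \cite{BBS} for the conjugate of a convex function composed with
an unbounded operator.
\end{itemize}
The inclusion \(H^{1,p}(\X)\subseteq W^{1,p}(\X)\) is obtained there by means of weak ultralimits in \(L^1(\mm)\).
\medskip

None of these tools is needed. Write \(\lip(u)\) for the asymptotic slope of a bounded \(\tau\)-continuous
\(\sfd\)-Lipschitz function \(u\). Proposition \ref{prop:der} says that if two functions \(g\) and \(G\geq 0\) satisfy
\begin{equation}\label{eq:intro2}
\int gu\,\d\mm\leq\int G\,\lip(u)\,\d\mm\quad\text{ for all }u,
\end{equation}
then \(g=-\div(b)\) for a derivation \(b\) with \(|b|\leq G\). To see this, we let \(u\) depend on the point at which
its slope is evaluated, and we extend the left-hand side of \eqref{eq:intro2} to such `fields of functions'.
The Leibniz rule is automatic, because \(uv-u(x)v-v(x)u\) has zero slope at \(x\).

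On the other hand, \eqref{eq:intro2} is precisely what one gets by separating a point of \(L^p(\mm)\times L^p(\mm)\)
from the convex cone of all pairs \((u,F)\) with \(\lip(u)\leq F\). Since the gradient bound \(F\) is kept as a
variable, this gives the pointwise identity in \eqref{eq:intro} at once, with no comparison of energies.
Finally, the weak derivative of a Sobolev function is read off from the duality between \(L^1\) and \(L^\infty\),
so that no limit of operators has to be taken.

\subsection{Relation with earlier work}
The idea of proving \eqref{eq:intro} by convex duality is that of \cite{PT}, which builds on Lu\v{c}i\'c and
Pasqualetto \cite{LP}; duality arguments of a related kind appear in \cite{BBS,Savare}. Pasqualetto and Sodini
\cite{PS} adapted the scheme of \cite{PT} to BV functions and to subalgebras of locally Lipschitz functions, again in the
language of modules. On complete separable spaces, Ambrosio, Ikonen, Lu\v{c}i\'c and Pasqualetto \cite{AILP2} identified
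the dual of the pre-Cheeger energy with the least norm of a derivation having given divergence, which is
an integrated counterpart of Proposition \ref{prop:der}.

Apart from the Leibniz rule, Proposition \ref{prop:der} is a disintegration theorem of Strassen type \cite{Strassen}
(see \cite{KK} for operator versions), and extending a functional from constant to variable fields is the classical
way of proving such results. That a suitable locality property forces the Leibniz rule is also a known principle,
cf.\ \cite[Section 2.2]{Gigli}. The estimate of relaxed slopes against derivations in Theorem \ref{thm:slopes} is
Di Marino's \cite{DiMarino}. Our contribution is to apply the disintegration argument to the asymptotic slope itself
and to combine it with the separation of the cone above. No result from the works just quoted is used in the proofs.

\section{Preliminaries}
We fix conjugate exponents \(p,q\in(1,\infty)\). By \(L^0(\mm)\) we mean the real-valued Borel functions modulo
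\(\mm\)-a.e.\ equality, and relations between its elements are understood \(\mm\)-a.e. The external results we rely on are
the Hahn--Banach theorem (extension and separation), the duality of Lebesgue spaces together with the weak sequential compactness
of bounded sets in \(L^p\), the Stone--Weierstrass theorem, and the fact that the essential infimum of a family in
\(L^0(\mm)^+\) is the infimum of a countable subfamily. The definitions are those of \cite{Savare,PT}.

\subsection{Extended metric-topological measure spaces}
Let \(\tau\) be a Hausdorff topology on a set \(X\), and let \(\sfd\) be a distance on \(X\) that may take the value
\(+\infty\). For \(u\colon X\to\R\) and \(U\subseteq X\), put
\[
\Lip(u,U)\coloneqq\sup\bigg\{\frac{|u(x)-u(y)|}{\sfd(x,y)}\;\bigg|\;x,y\in U,\,x\neq y\bigg\},
\]
where \(\sup\varnothing\coloneqq 0\). The bounded \(\tau\)-continuous functions \(u\) with \(\Lip(u,X)<+\infty\) form a
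unital algebra, stable under truncation, which we denote by
\[
\A\coloneqq\Lip_b(X,\tau,\sfd).
\]
\begin{definition}[E.m.t.m.\ space]
We call \(\X=(X,\tau,\sfd,\mm)\) an \textbf{extended metric-topological measure space} if \(\mm\) is a finite Radon
measure on \((X,\tau)\), the topology \(\tau\) is generated by \(\A\), and
\[
\sfd(x,y)=\sup\big\{|u(x)-u(y)|\;\big|\;u\in\A,\,\Lip(u,X)\leq 1\big\}\quad\text{ for all }x,y\in X.
\]
\end{definition}

Such a space \(\X\) is fixed from now on. Note that \(\A\) separates the points of \(X\). The \textbf{asymptotic slope}
of \(u\in\A\) is
\[
\lip(u)(x)\coloneqq\inf\big\{\Lip(u,U)\;\big|\;x\in U\in\tau\big\}\quad\text{ for }x\in X.
\]
The function \(\lip(u)\) is bounded by \(\Lip(u,X)\), and it is Borel because the sets \(\{\lip(u)<t\}\) are open.
For fixed \(x\), the map \(u\mapsto\lip(u)(x)\) is a seminorm on \(\A\) that vanishes on constants. Moreover,
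\begin{equation}\label{eq:second_order}
\lip\big(uv-u(x)v-v(x)u\big)(x)=0\quad\text{ for all }u,v\in\A\text{ and }x\in X.
\end{equation}
Indeed, the function in \eqref{eq:second_order} differs by a constant from \((u-u(x))(v-v(x))\). The Lipschitz constant
of this product on \(U\) is at most \(\Lip(v,X)\sup_U|u-u(x)|+\Lip(u,X)\sup_U|v-v(x)|\), which is as small as we like
for a suitable \(\tau\)-neighbourhood \(U\) of \(x\).

\subsection{Measure theory}
The following standard lemma will produce both derivations and weak derivatives. Its first part is a form of the density
of \(\A\) in Lebesgue spaces, cf.\ \cite[Lemma 2.1.27]{Savare}.
\begin{lemma}[Functionals on \(\A\)]\label{lem:repr}
The following hold:
\begin{itemize}
\item[\(\rm i)\)] If \(\phi\in L^1(\mm)\) and \(\int h\phi\,\d\mm=0\) for all \(h\in\A\), then \(\phi=0\).
\item[\(\rm ii)\)] Let \(w\in L^1(\mm)^+\), and let \(T\colon\A\to\R\) be linear with \(|T(h)|\leq\int|h|w\,\d\mm\) for all
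\(h\in\A\). Then there is a unique \(\phi\in L^1(\mm)\) with \(T(h)=\int h\phi\,\d\mm\) for all \(h\in\A\), and \(|\phi|\leq w\).
\end{itemize}
\end{lemma}
\begin{proof}
{\bf i)} Given \(\varepsilon>0\), choose compact sets \(K_\pm\subseteq\{\pm\phi>0\}\) such that \(K\coloneqq K_+\cup K_-\)
satisfies \(\int_{X\setminus K}|\phi|\,\d\mm\leq\varepsilon\). By the Stone--Weierstrass theorem on \(K\), some \(h\in\A\)
satisfies \(\pm h\geq 1\) on \(K_\pm\). After a truncation, \(|h|\leq 1\) on \(X\) and \(h=\pm 1\) on \(K_\pm\). Thus
\(0=\int h\phi\,\d\mm\geq\|\phi\|_{L^1(\mm)}-2\varepsilon\).\\
{\bf ii)} The map \(T\) defines a functional of norm at most \(1\) on a subspace of \(L^1(w\mm)\). Extending it to the whole
space, we find a Borel function \(\theta\) with \(|\theta|\leq 1\) and \(T(h)=\int h\theta w\,\d\mm\). Take
\(\phi\coloneqq\theta w\). Uniqueness follows from i).
\end{proof}

\subsection{Sobolev spaces \texorpdfstring{\(H^{1,p}\)}{H1p} via relaxation}
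\begin{definition}[The space \(H^{1,p}(\X)\)]
The \textbf{Cheeger energy} of \(f\in L^p(\mm)\) is
\[
\mathcal E_p(f)\coloneqq\inf\bigg\{\liminf_{n\to\infty}\frac1p\int\lip(u_n)^p\,\d\mm\;\bigg|\;
(u_n)_n\subseteq\A,\,u_n\to f\text{ in }L^p(\mm)\bigg\},
\]
and \(H^{1,p}(\X)\coloneqq\{\mathcal E_p<+\infty\}\). A function \(F\in L^p(\mm)^+\) is a \textbf{relaxed slope} of \(f\)
if there are \((u_n)_n\subseteq\A\) and \(\tilde F\leq F\) such that \(u_n\to f\) strongly and
\(\lip(u_n)\rightharpoonup\tilde F\) weakly in \(L^p(\mm)\). The least relaxed slope of \(f\) is denoted by \(|Df|_H\).
\end{definition}

We do not assume that a least relaxed slope exists, as this will be proved. In \(L^p(\mm)\), weakly convergent sequences are
bounded and bounded sequences have weakly convergent subsequences. Hence
\begin{equation}\label{eq:H_slopes}
f\in H^{1,p}(\X)\quad\Longleftrightarrow\quad f\text{ has a relaxed slope.}
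\end{equation}

\section{Lipschitz derivations}
\subsection{Di Marino derivations}
\begin{definition}[Derivations with divergence]
A \textbf{derivation} is a linear map \(b\colon\A\to L^0(\mm)\) such that \(b(uv)=u\,b(v)+v\,b(u)\) for all \(u,v\in\A\).
We write \(b\in\Der^q_q(\X)\) if there are \(G\in L^q(\mm)^+\) and \(\div(b)\in L^q(\mm)\) such that
\[
|b(u)|\leq G\,\lip(u),\qquad\int b(u)\,\d\mm=-\int u\,\div(b)\,\d\mm\quad\text{ for all }u\in\A.
\]
The essential infimum of the admissible functions \(G\) is denoted by \(|b|\).
\end{definition}

Being the infimum of countably many admissible functions, \(|b|\) is itself admissible. By Lemma \ref{lem:repr} i), the
divergence is unique, and so it depends linearly on \(b\). If \(h\in\A\) and \(b\in\Der^q_q(\X)\), then
\begin{equation}\label{eq:hb}
hb\in\Der^q_q(\X),\qquad|hb|\leq|h||b|,\qquad\div(hb)=h\,\div(b)+b(h),
\end{equation}
as one sees by integrating the identity \(h\,b(u)=b(hu)-u\,b(h)\).

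\subsection{Derivations with prescribed divergence}
The next result is the core of the proof.
\begin{proposition}[Existence of derivations]\label{prop:der}
Let \(g\in L^q(\mm)\) and \(G\in L^q(\mm)^+\) satisfy
\begin{equation}\label{eq:hp}
\int gu\,\d\mm\leq\int G\,\lip(u)\,\d\mm\quad\text{ for all }u\in\A.
\end{equation}
Then there is \(b\in\Der^q_q(\X)\) with \(\div(b)=-g\) and \(|b|\leq G\).
\end{proposition}
\begin{proof}
Fix a Borel representative \(G\colon X\to[0,+\infty)\). Let \(V\) be the vector space of all maps
\(X\ni x\mapsto\omega_x\in\A\) with \(\sup_x\Lip(\omega_x,X)<+\infty\), and set
\[
N(\omega)\coloneqq\int^*G(x)\,\lip(\omega_x)(x)\,\d\mm(x)\quad\text{ for }\omega\in V.
\]
Here \(\int^*\) is the upper integral, i.e.\ the infimum of the integrals of all Borel majorants, so no measurability is
required of \(\omega\). The upper integral is monotone, subadditive and positively homogeneous, and \(G\in L^1(\mm)\).
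Thus \(N\) is a finite seminorm on \(V\). For \(h,u\in\A\), let \(h\otimes u\in V\) be the map \(x\mapsto h(x)u\). It is
bilinear in \((h,u)\), and
\[
N(h\otimes u)=\int|h|\,G\,\lip(u)\,\d\mm.
\]

By \eqref{eq:hp}, the linear functional \(1\otimes u\mapsto\int gu\,\d\mm\) is dominated by \(N\) on the subspace of constant
maps. The Hahn--Banach theorem extends it to a linear functional \(\Lambda\colon V\to\R\) with \(|\Lambda|\leq N\).
For each \(u\in\A\), Lemma \ref{lem:repr} ii) applied to \(h\mapsto\Lambda(h\otimes u)\) gives a unique \(b(u)\in L^1(\mm)\) with
\begin{equation}\label{eq:def_b}
\int h\,b(u)\,\d\mm=\Lambda(h\otimes u)\quad\text{ for all }h\in\A,
\end{equation}
and \(|b(u)|\leq G\,\lip(u)\). By uniqueness, \(b\) is linear. Taking \(h=1\) gives \(\int b(u)\,\d\mm=\int gu\,\d\mm\).

Only the Leibniz rule is left. For \(h,u,v\in\A\), the map \(\omega\coloneqq h\otimes(uv)-(hu)\otimes v-(hv)\otimes u\) has values
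\(\omega_x=h(x)\big(uv-u(x)v-v(x)u\big)\). Hence \(N(\omega)=0\) by \eqref{eq:second_order}, and \eqref{eq:def_b} yields
\[
0=\Lambda(\omega)=\int h\big(b(uv)-u\,b(v)-v\,b(u)\big)\,\d\mm.
\]
As \(h\) is arbitrary, Lemma \ref{lem:repr} i) gives \(b(uv)=u\,b(v)+v\,b(u)\).
\end{proof}

\section{Sobolev spaces via Lipschitz derivations}
\subsection{The space \texorpdfstring{\(W^{1,p}\)}{W1p}}
\begin{definition}[The space \(W^{1,p}(\X)\)]\label{def:W}
A function \(f\in L^p(\mm)\) belongs to \(W^{1,p}(\X)\) if there are a linear map \(L_f\colon\Der^q_q(\X)\to L^1(\mm)\) and a
function \(F\in L^p(\mm)^+\) such that
\begin{equation}\label{eq:def_W}
|L_f(b)|\leq F|b|,\qquad L_f(hb)=h\,L_f(b),\qquad\int L_f(b)\,\d\mm=-\int f\,\div(b)\,\d\mm
\end{equation}
for all \(b\in\Der^q_q(\X)\) and \(h\in\A\). The \textbf{minimal weak gradient} \(|Df|\) is the essential infimum of the
admissible functions \(F\).
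\end{definition}

This is \cite[Definition 5.1]{PT}. (Item i) there places the bound in \(L^q(\mm)\), a misprint for \(L^p(\mm)\), as the
formula for \(|Df|\) in the same definition shows.) As before, \(|Df|\) is itself admissible. The last two conditions in
\eqref{eq:def_W} force
\begin{equation}\label{eq:L_f}
\int h\,L_f(b)\,\d\mm=-\int f\,\div(hb)\,\d\mm\quad\text{ for all }h\in\A\text{ and }b\in\Der^q_q(\X),
\end{equation}
so \(L_f\) is unique by Lemma \ref{lem:repr} i).

\subsection{The equivalence \texorpdfstring{\(H^{1,p}=W^{1,p}\)}{H=W}}
We first show that the two theories have the same gradient bounds.
\begin{theorem}[Characterisation of relaxed slopes]\label{thm:slopes}
For \(f\in L^p(\mm)\) and \(F\in L^p(\mm)^+\), the following are equivalent:
\begin{itemize}
\item[\(\rm i)\)] There are \(u_n\in\A\) and \(F_n\in L^p(\mm)\) with \(\lip(u_n)\leq F_n\) such that \(u_n\to f\) and
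\(F_n\to F\) strongly in \(L^p(\mm)\).
\item[\(\rm ii)\)] \(F\) is a relaxed slope of \(f\).
\item[\(\rm iii)\)] \(-\int f\,\div(b)\,\d\mm\leq\int F|b|\,\d\mm\) for all \(b\in\Der^q_q(\X)\).
\item[\(\rm iv)\)] \(f\in W^{1,p}(\X)\) and \(|Df|\leq F\).
\end{itemize}
\end{theorem}
\begin{proof}
\ \\
{\bf i) \(\Rightarrow\) ii)} The sequence \((\lip(u_n))_n\) is bounded in \(L^p(\mm)\), so a subsequence converges weakly to some
\(\tilde F\). Weak limits preserve inequalities, thus \(\tilde F\leq F\).
\smallskip

\noindent{\bf ii) \(\Rightarrow\) iii)} Take \(u_n\to f\) with \(\lip(u_n)\rightharpoonup\tilde F\leq F\), and let \(n\to\infty\) in
\[
-\int u_n\,\div(b)\,\d\mm=\int b(u_n)\,\d\mm\leq\int\lip(u_n)\,|b|\,\d\mm.
\]

\noindent{\bf iii) \(\Rightarrow\) i)} Since \(\lip\) is sublinear,
\[
C\coloneqq\big\{(u,\lip(u)+k)\;\big|\;u\in\A,\,k\in L^p(\mm)^+\big\}
\]
is a convex cone in \(L^p(\mm)\times L^p(\mm)\), and i) says that \((f,F)\) lies in its closure. Suppose it does not.
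By the Hahn--Banach separation theorem, there are \(g,G\in L^q(\mm)\) such that
\begin{equation}\label{eq:sep}
\int gu-G\,(\lip(u)+k)\,\d\mm\leq 0<\int gf-GF\,\d\mm\quad\text{ for all }u\in\A\text{ and }k\in L^p(\mm)^+.
\end{equation}
The choice \(u=0\) shows that \(G\geq 0\), and the choice \(k=0\) gives \eqref{eq:hp}. Let \(b\) be the derivation provided by
Proposition \ref{prop:der}. Then iii) yields
\[
\int gf\,\d\mm=-\int f\,\div(b)\,\d\mm\leq\int F|b|\,\d\mm\leq\int GF\,\d\mm,
\]
which contradicts \eqref{eq:sep}.
\smallskip

\noindent{\bf iii) \(\Rightarrow\) iv)} Fix \(b\in\Der^q_q(\X)\). By \eqref{eq:hb}, we can apply iii) to \(\pm hb\) and obtain
\[
\bigg|\int f\,\div(hb)\,\d\mm\bigg|\leq\int|h|\,F|b|\,\d\mm\quad\text{ for all }h\in\A.
\]
Lemma \ref{lem:repr} ii) gives a unique \(L_f(b)\in L^1(\mm)\) satisfying \eqref{eq:L_f}, and \(|L_f(b)|\leq F|b|\).
By uniqueness, \(L_f\) is linear. It also satisfies \(L_f(hb)=h\,L_f(b)\), because both sides have integral
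\(-\int f\,\div(uhb)\,\d\mm\) against every \(u\in\A\). Taking \(h=1\) in \eqref{eq:L_f} completes the check of \eqref{eq:def_W}.
\smallskip

\noindent{\bf iv) \(\Rightarrow\) iii)} Integrate the inequality \(L_f(b)\leq|Df||b|\leq F|b|\).
\end{proof}

\begin{theorem}[\(H^{1,p}=W^{1,p}\)]\label{thm:H=W}
For every extended metric-topological measure space \(\X\) and every \(p\in(1,\infty)\), we have
\[
H^{1,p}(\X)=W^{1,p}(\X).
\]
Each \(f\) in this space has a least relaxed slope, and
\[
|Df|_H=|Df|,\qquad\mathcal E_p(f)=\frac1p\int|Df|^p\,\d\mm.
\]
\end{theorem}
\begin{proof}
By the equivalence of ii) and iv) in Theorem \ref{thm:slopes}, a function \(f\in L^p(\mm)\) has a relaxed slope if and only if
\(f\in W^{1,p}(\X)\), and in that case its relaxed slopes are exactly the functions \(F\in L^p(\mm)\) with \(F\geq|Df|\).
Together with \eqref{eq:H_slopes}, this proves that \(H^{1,p}(\X)=W^{1,p}(\X)\) and \(|Df|_H=|Df|\).

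Item i) of Theorem \ref{thm:slopes} with \(F=|Df|\) gives \(p\,\mathcal E_p(f)\leq\int|Df|^p\,\d\mm\). Conversely, let
\(u_n\to f\) in \(L^p(\mm)\) with \(\ell\coloneqq\liminf_n\int\lip(u_n)^p\,\d\mm<+\infty\). Along a subsequence realising
\(\ell\), the slopes converge weakly to a relaxed slope \(\tilde F\) of \(f\). Hence
\(\int|Df|^p\,\d\mm\leq\int\tilde F^p\,\d\mm\leq\ell\), and so \(\int|Df|^p\,\d\mm\leq p\,\mathcal E_p(f)\).
\end{proof}

\begin{remark}[The exponent \(p=1\)]{\rm
Proposition \ref{prop:der} and Theorem \ref{thm:slopes} remain true for \(p=1\) and \(q=\infty\), with the definitions read
accordingly. The only change is in the implication i) \(\Rightarrow\) ii), where the bounds \(\lip(u_n)\leq F_n\) make the slopes
equi-integrable and the Dunford--Pettis theorem provides the weak limit. The assumption \(p>1\) is needed for
\eqref{eq:H_slopes} and for the formula for \(\mathcal E_p\).
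\fr}\end{remark}

\begin{thebibliography}{99}

\bibitem{AES}
L.~Ambrosio, M.~Erbar and G.~Savar\'e,
\emph{Optimal transport, Cheeger energies and contractivity of dynamic transport distances in extended spaces},
Nonlinear Anal. \textbf{137} (2016), 77--134.

\bibitem{AGS}
L.~Ambrosio, N.~Gigli and G.~Savar\'e,
\emph{Density of Lipschitz functions and equivalence of weak gradients in metric measure spaces},
Rev. Mat. Iberoam. \textbf{29} (2013), 969--996.

\bibitem{AILP1}
L.~Ambrosio, T.~Ikonen, D.~Lu\v{c}i\'c and E.~Pasqualetto,
\emph{Metric Sobolev spaces I: equivalence of definitions}, arXiv:2404.11190.

\bibitem{AILP2}
L.~Ambrosio, T.~Ikonen, D.~Lu\v{c}i\'c and E.~Pasqualetto,
\emph{Metric Sobolev spaces II: dual energies and divergence measures}, arXiv:2510.12424.

\bibitem{BBS}
G.~Bouchitt\'e, G.~Buttazzo and P.~Seppecher,
\emph{Energies with respect to a measure and applications to low dimensional structures},
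Calc. Var. Partial Differential Equations \textbf{5} (1997), 37--54.

\bibitem{Cheeger}
J.~Cheeger,
\emph{Differentiability of Lipschitz functions on metric measure spaces},
Geom. Funct. Anal. \textbf{9} (1999), 428--517.

\bibitem{DiMarino}
S.~Di Marino,
\emph{Sobolev and BV spaces on metric measure spaces via derivations and integration by parts}, arXiv:1409.5620.

\bibitem{Gigli}
N.~Gigli,
\emph{Nonsmooth differential geometry -- an approach tailored for spaces with Ricci curvature bounded from below},
Mem. Amer. Math. Soc. \textbf{251} (2018), no.~1196.

\bibitem{KK}
A.~G. Kusraev and S.~S. Kutateladze,
\emph{Around Strassen's theorems}, Sb. Math. \textbf{216} (2025), 386--411.

\bibitem{LP}
D.~Lu\v{c}i\'c and E.~Pasqualetto,
\emph{Yet another proof of the density in energy of Lipschitz functions}, arXiv:2311.03119.

\bibitem{PS}
E.~Pasqualetto and G.~E. Sodini,
\emph{Functions of bounded variation and Lipschitz algebras in metric measure spaces}, arXiv:2503.21664.

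\bibitem{PT}
E.~Pasqualetto and J.~Taipalus,
\emph{Derivations and Sobolev functions on extended metric-measure spaces}, arXiv:2503.02596.

\bibitem{Savare}
G.~Savar\'e,
\emph{Sobolev spaces in extended metric-measure spaces},
in: New Trends on Analysis and Geometry in Metric Spaces, Lecture Notes in Math. \textbf{2296}, Springer, 2022, 117--276.

\bibitem{Strassen}
V.~Strassen,
\emph{The existence of probability measures with given marginals},
Ann. Math. Statist. \textbf{36} (1965), 423--439.

\bibitem{Weaver}
N.~Weaver,
\emph{Lipschitz algebras and derivations II. Exterior differentiation},
J. Funct. Anal. \textbf{178} (2000), 64--112.

\end{thebibliography}
\end{document}
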